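\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\bb}{\beta}
\newcommand{\dd}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\vu}{\vec u}
\newcommand{\vw}{\vec w}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{\bf Infinitely many normalized solutions for coupled Schr\"odinger equations in $\R^3$ with arbitrary masses and coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the mass-supercritical system
\[
\begin{cases}
-\Delta u_1+\la_1u_1=\mu_1u_1^3+\bb u_1u_2^2, & x\in\R^3,\\
-\Delta u_2+\la_2u_2=\mu_2u_2^3+\bb u_1^2u_2, & x\in\R^3,\\
\int_{\R^3}u_1^2=a_1,\quad \int_{\R^3}u_2^2=a_2,
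\end{cases}
\]
in which $\la_1,\la_2$ are unknown. We prove that it has infinitely many sign-changing solutions for all $\mu_1,\mu_2>0$, all masses $a_1,a_2>0$ and every $\bb\in\R$. For repulsive couplings we allow any number of equations, and we prescribe both the mass and the number of nodes of each component.
\end{abstract}

\section{Introduction}

A mixture of $m$ Bose--Einstein condensates is described by the equations
\begin{equation}\label{time}
-\mathrm i\,\partial_t\Phi_i=\Delta\Phi_i+\sum_{j=1}^m\bb_{ij}|\Phi_j|^2\Phi_i,\qquad x\in\R^3,\quad i=1,\dots,m.
\end{equation}
We assume $\bb_{ij}=\bb_{ji}$ and $\mu_i:=\bb_{ii}>0$, and we write $\bb=\bb_{12}$ when $m=2$. Two species attract each other if $\bb_{ij}>0$ and repel each other if $\bb_{ij}<0$. The evolution conserves the mass of each species, so it is natural to look for standing waves $\Phi_i=e^{\mathrm i\la_it}u_i(x)$ with given masses $a_i>0$. This leads to
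\begin{equation}\label{sys}
\begin{cases}
-\Delta u_i+\la_iu_i=\sum_{j=1}^m\bb_{ij}u_j^2u_i\quad\text{in }\R^3,\\
u_i\in H^1(\R^3),\quad \int_{\R^3}u_i^2\,dx=a_i,\qquad i=1,\dots,m,
\end{cases}
\end{equation}
where the frequencies $\la_i$ are among the unknowns.

\begin{definition}
The nodes of a radial function are the radii at which it changes sign. A radial solution of \eqref{sys} is of type $(n_1,\dots,n_m)$ if each $u_i$ has exactly $n_i$ nodes. It is sign-changing if all $n_i\ge1$.
\end{definition}

The cubic term is mass-supercritical in $\R^3$. For a single mass-supercritical equation, Jeanjean \cite{J} found a mountain pass solution and Bartsch and de Valeriola \cite{BV} found infinitely many solutions, for every mass. Work on \eqref{sys} has concentrated on \emph{positive} solutions, mostly for $m=2$. Bartsch, Jeanjean and Soave \cite{BJS} obtained one for small and for large $\bb>0$, with thresholds depending on the masses. Bartsch and Soave \cite{BS1} obtained one for every $\bb<0$. Bartsch, Zhong and Zou \cite{BZZ} found thresholds for $\bb>0$ that do not depend on the masses. See \cite{JZZ,MS} for ground states.

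Much less is known about multiplicity. Bartsch and Soave \cite{BS2} proved that there are infinitely many solutions if $a_1=a_2$, $\mu_1=\mu_2$ and $\bb\le-\mu_1$. Their proof rests on the symmetry $(u_1,u_2)\mapsto(u_2,u_1)$. Solutions with proportional components reach at most one ratio $a_1/a_2$, unless $\mu_1=\mu_2=\bb$. On bounded domains, Liu, Song, Wu and Zou \cite{LSWZ} obtained any finite number of sign-changing solutions for sufficiently small masses. To our knowledge, the analogue of \cite{BV} for \eqref{sys} has remained open. For $\bb$ between the thresholds of \cite{BZZ}, even the existence of one solution for all masses was unknown.

\emph{Our aim is to settle this problem for two equations, with no restriction on the masses or on the coupling.}

\begin{theorem}\label{th1}
Let $m=2$, $\mu_1,\mu_2,a_1,a_2>0$ and $\bb\in\R$. For every sufficiently large $n$, problem \eqref{sys} has a radial sign-changing solution such that $\la_1,\la_2>0$ and $u_1$ has exactly $n$ nodes. In particular, \eqref{sys} has infinitely many solutions.
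\end{theorem}

For repulsive couplings every type occurs, whatever the number of equations.

\begin{theorem}\label{th2}
Let $m\ge2$, $\mu_i,a_i>0$, and $\bb_{ij}\le0$ for $i\ne j$. For all integers $n_1,\dots,n_m\ge0$, problem \eqref{sys} has a solution of type $(n_1,\dots,n_m)$ with all $\la_i>0$.
\end{theorem}

For attractive couplings we use the following uniqueness theorem, due to Coffman \cite{C} for $n=0$ and to Tang \cite{T} for $n\ge1$. \emph{For each $n\ge0$, the equation $-\Delta U+U=U^3$ has exactly one radial solution $U_n\in H^1(\R^3)$ with $n$ nodes and $U_n(0)>0$.} Let $0<\tau_{n,0}<\tau_{n,1}<\cdots$ be the eigenvalues of
\[
-\Delta\psi=\tau U_n^2\psi,\qquad \psi\in D^{1,2}(\R^3)\ \text{radial}.
\]

\begin{theorem}\label{th3}
Let $m=2$ and $n_1,n_2\ge0$. Suppose that $\bb$ lies outside the closed interval with endpoints $\mu_1\tau_{n_1,n_2}$ and $\mu_2\tau_{n_2,n_1}$. Then for all $a_1,a_2>0$, problem \eqref{sys} has a solution of type $(n_1,n_2)$ with $\la_1,\la_2>0$.
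\end{theorem}

\begin{remark}
For the type $(0,0)$, Theorems \ref{th2} and \ref{th3} are due to \cite{BS1,BZZ}. Testing with the nodal pieces of $U_n$ gives $\tau_{n,n}<1$. Hence all types $(n,n)$ occur when $\bb\ge\max\{\mu_1,\mu_2\}$.
\end{remark}

\begin{remark}
We do not treat $m\ge3$ when some couplings are attractive.
\end{remark}

We write $|\cdot|_p$ for $L^p$ norms, $B_R$ for the ball of radius $R$ about the origin, and $B_\infty=\R^3$. The space of radial $\vu=(u_1,\dots,u_m)\in H^1_0(B_R)^m$ is $H_R$, and functions are extended by zero. The number of sign changes of a radial function $\phi$ is $Z(\phi)$. The letters $c,C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$. For radial $\phi$ we use the inequalities
\begin{equation}\label{GN}
|\phi|_4^4\le C|\phi|_2|\nabla\phi|_2^3,\qquad r^2\phi(r)^2\le C|\phi|_2|\nabla\phi|_2 ,
\end{equation}
and the compactness of the radial embedding $H^1\subset L^p$ for $2<p<6$ (see \cite{S}).

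Sections 2, 3 and 4 contain the proofs of the three theorems. The method comes from the work of Chen, Lin and Zou \cite{CLZ} on fixed frequencies in bounded domains. They split each component into an amplitude $\sqrt{t_i}$ and a shape lying on its own sphere. They give each component its own index by means of the \emph{vector genus} of Tavares and Terracini \cite{TT}. They lower the energy with an operator $K$ that freezes the coupling and solves one positive definite linear problem for each component.

We apply this scheme to a nonsmooth quotient that encodes all the mass constraints. This is related to the relaxation of the constraints to inequalities in \cite{BM,MS}. Our operator $K$ does not increase the number of nodes, so it can play the role of the parabolic flows in \cite{CMT,LW,WW}. The main difficulty is that a component may vanish. For arbitrary $\bb>0$ we overcome it with the test family of Lemma \ref{family}. That family combines the bound states of the potential $\bb U_n^2$ with self-trapped shells at a much larger radius.

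\section{Proof of Theorem \ref{th1}}

At first $m\ge2$ and the couplings are arbitrary. Put
\[
V_i(\vu)=\sum_j\bb_{ij}u_j^2,\qquad Q(\vu)=\sum_i\int V_i(\vu)u_i^2,\qquad N(\vu)=\max_i\frac{|u_i|_2^2}{a_i},
\]
\[
\|\vu\|^2=|\nabla\vu|_2^2+N(\vu),\qquad J(\vu)=\frac{\|\vu\|^4}{Q(\vu)}\quad\text{when }Q(\vu)>0 .
\]
The norm $\|\cdot\|$ is equivalent to the $H^1$ norm, so $J\ge c$. The subdifferential of the convex function $N$ at $\vu$ consists of the vectors $(2\la_iu_i)_i$ with $\la$ in
\[
\Sigma(\vu)=\Big\{\la\in[0,\infty)^m:\ \sum_ia_i\la_i=1,\ \ \la_i=0\text{ if }|u_i|_2^2<a_iN(\vu)\Big\}.
\]
We call $\vu\in H_R\setminus\{0\}$ a \emph{relaxed solution in $B_R$} if, for some $\la\in\Sigma(\vu)$,
\[
-\Delta u_i+\la_iu_i=V_i(\vu)u_i\quad\text{in }B_R,\qquad i=1,\dots,m .
\]
In that case $\|\vu\|^2=Q(\vu)=J(\vu)$. We call $\vu$ \emph{nontrivial} if no component vanishes identically.

\begin{lemma}\label{limit}
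Let $\vu_l$ be relaxed solutions in balls $B_{R_l}$ with $R_l\to\infty$ and $J(\vu_l)$ bounded. Along a subsequence, $\vu_l$ converges in $L^3\cap L^4$ to a relaxed solution $\vu$ in $\R^3$, the multipliers converge, and $J(\vu_l)\to J(\vu)$. For each $i$, either $\la_i=0$ and $u_i=0$, or
\[
\la_i>0,\qquad |u_i|_2^2=a_iN(\vu),\qquad Z(u_{l,i})=Z(u_i)\ \text{ for large }l.
\]
If $\vu$ is nontrivial, then $N(\vu)\,\vu(N(\vu)x)$ solves \eqref{sys} with positive frequencies.
\end{lemma}

\begin{proof}
The sequence is bounded in $H^1$. Along a subsequence the multipliers converge to some $\la$, and $\vu_l\to\vu$ weakly in $H^1$ and strongly in $L^3\cap L^4$ and $C^1_{loc}$. The limit solves the equations, and $Q(\vu)=\lim J(\vu_l)>0$.

Suppose $\la_i>0$. Testing the equations gives
\[
|\nabla u_{l,i}|_2^2+\la_{l,i}|u_{l,i}|_2^2\to\int V_i(\vu)u_i^2=|\nabla u_i|_2^2+\la_i|u_i|_2^2 .
\]
So $u_{l,i}\to u_i$ in $H^1$ and $|u_i|_2^2=a_i\lim N(\vu_l)$. By \eqref{GN} there is $r_0$ such that $V_i(\vu_l)<\la_{l,i}$ for $r\ge r_0$ and large $l$. By the maximum principle $u_{l,i}$ has no zero in $[r_0,R_l)$. Since $u_i(0)\ne0$ and the zeros of $u_i$ are simple, $Z(u_{l,i})=Z(u_i)$ for large $l$.

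Suppose $\la_i=0$. Then $y=ru_i$ is bounded, lies in $L^2(0,\infty)$, and solves $y''=-V_iy$ with $\int r^2|V_i|\,dr<\infty$. Hence $y'$ and $y$ tend to $0$ at infinity, and $y(r)=-\int_r^\infty(s-r)V_iy\,ds$. For large $r$ this gives $\sup_{[r,\infty)}|y|\le\frac12\sup_{[r,\infty)}|y|$. Therefore $u_i=0$.

It follows that $\la\in\Sigma(\vu)$. The last assertion follows by scaling.
\end{proof}

Let $\mathbb S=S^{n_1}\times\dots\times S^{n_m}$. A map $f=(f_1,\dots,f_m)$ on $\mathbb S$ is \emph{equivariant} if $f_i$ is odd in $x_i$ and even in the other variables. The computation of the vector genus of a product of spheres in \cite{TT} states that, for any number of factors,
\begin{equation}\label{genus}
\text{every continuous equivariant }f:\mathbb S\to\R^{n_1}\times\dots\times\R^{n_m}\text{ has a zero.}
\end{equation}
We need a version that includes the amplitudes. Let $\mathcal T=\{t\in[0,1]^m:\sum t_i=1\}$.

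\begin{lemma}\label{BU}
Let $f:\mathcal T\times\mathbb S\to\prod\R^{n_i}$ and $g:\mathcal T\times\mathbb S\to\mathcal T$ be continuous. Assume that $f(t,\cdot)$ is equivariant, that $g$ is even in each $x_i$, and that $g_i=0$ when $t_i=0$. Then for each interior point $\theta$ of $\mathcal T$ there is $(t,x)$ with $f(t,x)=0$ and $g(t,x)=\theta$.
\end{lemma}

\begin{proof}
Identify the affine hull of $\mathcal T$ with $\R^{m-1}$, taking $\theta$ as the origin. Let $\pi$ be the nearest point projection onto $\mathcal T$, and put $G(y,x)=g(\pi y,x)+y-\pi y$. If $y\notin\mathcal T$, the linear form $z\mapsto(y-\pi y)\cdot z$ attains its positive maximum over $\mathcal T$ on the whole of the smallest face containing $\pi y$. That face contains $g(\pi y,x)$, so $G(y,x)\ne0$.

Take $\rho>\sup|G-y|$ and a continuous $\chi(y)\in[0,1]$ with $\chi=1$ for $|y|\le\rho$ and $\chi=0$ for $|y|\ge2\rho$. Put $\tilde G=y+\chi(G-y)$ and $\tilde f=\chi f(\pi y,x)$. On the boundary of the cube $[-2\rho,2\rho]^{m-1}$ we have $\tilde G=y$ and $\tilde f=0$. So these maps extend continuously from the cube to $\R^{m-1}$ in such a way that a shift of $y_l$ by $4\rho$ changes the sign of $\tilde G_l$ and of no other component.

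The result is an equivariant map on $(S^1)^{m-1}\times\mathbb S$, where $S^1=\R/8\rho\mathbb Z$. By \eqref{genus} it has a zero, which we may take with $y$ in the cube. At this zero $|y|\le\rho$, so $G=0$, $y\in\mathcal T$ and $f=0$.
\end{proof}

We now construct $K$. Fix $R<\infty$ and $b>0$, and let
\[
\M=\{\vu\in H_R:\ |\vu|_2=1,\ Q(\vu)>0,\ J(\vu)\le b\}.
\]
By \eqref{GN}, $\M$ is bounded. We have $Q\ge N^2/b\ge c$ on $\M$. Hence $\M$ is closed and $\gamma(\vu):=\|\vu\|^2/Q(\vu)$ is bounded on it. So there is $A_0$ such that
\begin{equation}\label{A0}
\gamma(\vu)\int|V_i(\vu)|\phi^2\le\tfrac12|\nabla\phi|_2^2+A_0|\phi|_2^2\qquad\text{for }\vu\in\M,\ \phi\in H^1_0(B_R).
\end{equation}
For $A>2A_0$ and $\vu\in\M$, the functional
\[
F_{\vu}(\vw)=\|\vw\|^2-\gamma(\vu)\sum_i\int V_i(\vu)w_i^2+A|\vw-\vu|_2^2
\]
is strongly convex on $H_R$, uniformly in $\vu$. Its unique minimizer $\vw=\vw(\vu)$ therefore depends continuously on $\vu$. For some $\la\in\Sigma(\vw)$ it satisfies
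\begin{equation}\label{EL}
\big(-\Delta+A+\la_i-\gamma(\vu)V_i(\vu)\big)w_i=Au_i,\qquad i=1,\dots,m.
\end{equation}
These operators are positive definite, so $w_i=0$ if and only if $u_i=0$. Define
\[
K(\vu)=\vw(\vu)/|\vw(\vu)|_2 .
\]
By uniqueness, $K$ commutes with the change of sign of any component.

\begin{lemma}\label{descent}
If $A$ is large, then for all $\vu\in\M$ we have $\frac12\le|\vw(\vu)|_2\le2$, $K(\vu)\in\M$, and
\begin{equation}\label{drop}
\sqrt{J(K(\vu))}\le\sqrt{J(\vu)}-c\|\vw(\vu)-\vu\|^2 .
\end{equation}
If $\vw(\vu)=\vu$, then $\sqrt{\gamma(\vu)}\,\vu$ is a relaxed solution in $B_R$.
\end{lemma}

\begin{proof}
Let $\vec d=\vw-\vu$. Since $F_{\vu}(\vw)\le F_{\vu}(\vu)=0$, \eqref{A0} gives
\[
\tfrac12|\nabla\vw|_2^2+(A-2A_0)|\vec d|_2^2\le2A_0 .
\]
So $\vw$ is bounded independently of large $A$, and $\vec d\to0$ in $L^2\cap L^4$ as $A\to\infty$, uniformly on $\M$. In particular $Q(\vw)\ge c$ and $\frac12\le|\vw|_2\le2$ for large $A$.

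Strong convexity gives $F_{\vu}(\vw)\le-\frac12|\nabla\vec d|_2^2$. Moreover, with $C$ independent of $A$,
\begin{align*}
2\sum_i\int V_i(\vu)w_i^2&=Q(\vu)+Q(\vw)-\sum_{i,j}\bb_{ij}\int(w_i^2-u_i^2)(w_j^2-u_j^2)\\
&\le2\sqrt{Q(\vu)Q(\vw)}+C|\vec d|_4^2 .
\end{align*}
Since $\gamma(\vu)\sqrt{Q(\vu)}=\sqrt{J(\vu)}$, we obtain
\[
\|\vw\|^2\le\sqrt{J(\vu)Q(\vw)}+C|\vec d|_4^2-\tfrac12|\nabla\vec d|_2^2-A|\vec d|_2^2 .
\]
For large $A$, \eqref{drop} follows from \eqref{GN}. The last assertion follows from \eqref{EL}.
\end{proof}

We fix such an $A$, and write $K^p_i$ for the $i$-th component of the $p$-th iterate of $K$.

\begin{lemma}\label{props}
\begin{itemize}
\item[$(i)$] $Z(K_i(\vu))\le Z(u_i)$ for $\vu\in\M$.
\item[$(ii)$] $\|K_i(\vu)\|_{H^2}+\|K_i^2(\vu)\|_{C^{1,1/2}}\le C|u_i|_2$ for $\vu\in\M$.
\item[$(iii)$] Let $X\subset C_c^\infty(B_R)$ be a finite dimensional space of radial functions. There is $C_0$ such that $|K_i^p(\vu)|_2\le C_0|K_i^{p+1}(\vu)|_2$ for all $\vu\in\M\cap X^m$ and $p\ge0$.
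\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Test \eqref{EL} with the restriction of $w_i$ to one of its nodal domains $D$. This gives $\int_Du_iw_i>0$, so $u_i$ has the sign of $w_i$ somewhere in $D$.

$(ii)$ By \eqref{A0} and \eqref{EL}, $\|w_i\|_{H^1}\le C|u_i|_2$. Since $V_i(\vu)$ is bounded in $L^3$, the $H^2$ estimate follows. So $K(\M)$ is bounded in $L^\infty$, and a second application of \eqref{EL} gives an estimate in $W^{2,6}\subset C^{1,1/2}$.

$(iii)$ We use a cone condition of the kind familiar from inertial manifolds \cite{FST}. The functions $v=K_i^p(\vu)$ and $\tilde v=K_i^{p+1}(\vu)$ satisfy $\alpha v=(-\Delta+W)\tilde v$, where $\alpha\ge A/2$ and $|W|_\infty\le C_1$ uniformly. Let $P$ be the projection onto the first $l$ radial Dirichlet eigenfunctions of $-\Delta$, whose eigenvalues are $\omega_l=(l\pi/R)^2$. Choose $l$ so large that $\omega_{l+1}-\omega_l>4C_1$ and that $X$ lies in the cone $|P^\perp\phi|_2\le|P\phi|_2$. If $\tilde v$ is outside the cone, then
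\[
\alpha\big(|P^\perp v|_2-|Pv|_2\big)\ge(\omega_{l+1}-\omega_l-4C_1)|P^\perp\tilde v|_2>0,
\]
so $v$ is outside it too. Hence all iterates stay in the cone, and $\alpha|v|_2\le2\alpha|Pv|_2\le2(\omega_l+C_1)|\tilde v|_2$.
\end{proof}

For an interval $D\subset(0,\infty)$, let $e(D)$ be the infimum of $\|\phi\|_{H^1}^4/|\phi|_4^4$ over the radial $\phi\ne0$ that vanish for $|x|\notin D$. Bartsch and Willem \cite{BW} proved that the minimum of $\sum_je(D_j)$ over partitions of $(0,\infty)$ into $n+1$ intervals is attained, and that it equals $|U|_4^4$ for a radial solution $U$ of $-\Delta U+U=U^3$ with $n$ nodes. By uniqueness, and because $e(D)$ decreases as $D$ grows,
\begin{equation}\label{part}
E_n:=|U_n|_4^4=\min\Big\{\sum_{j=0}^ne(D_j):\ D_0,\dots,D_n\text{ disjoint intervals}\Big\}.
\end{equation}
In particular $E_n$ is increasing. Put $E_n^i=E_n/(\mu_i\sqrt{a_i})$. If a relaxed solution in $\R^3$ has only one nonzero component $u_i$, and $Z(u_i)=n$, then
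\begin{equation}\label{semi}
u_i=\pm(\mu_ia_i)^{-1/2}U_n(x/\sqrt{a_i}),\qquad J(\vu)=E_n^i .
\end{equation}
For such a solution in a ball, \eqref{part} gives $J(\vu)\ge E_n^i$.

Let $\nu_0(V,R)<\nu_1(V,R)<\cdots$ be the radial Dirichlet eigenvalues of $-\Delta-V$ in $B_R$. The eigenfunction for $\nu_k$ has $k$ nodes. It does not vanish at the origin, and its zeros, including $r=R$, are simple. So every radial function that vanishes on $\partial B_R$ and is $C^1$-close to it also has $k$ nodes.

\begin{lemma}\label{alt}
Let $n_1,\dots,n_m\ge0$. There is $b$ with the following property. For each $R\in[1,\infty)$ there are relaxed solutions $\vu^-,\vu^+$ in $B_R$ with $J(\vu^\pm)\le b$, such that each nonzero $u_i^\pm$ has exactly $n_i$ nodes and:
\begin{itemize}
\item[$(i)$] either $\vu^-$ is nontrivial, or for some $i$ we have $u_i^-=0$ and $\nu_{n_i}(V_i(\vu^-),R)\le0$;
\item[$(ii)$] either $\vu^+$ is nontrivial, or for some $i$ we have $u_i^+=0$ and $\nu_{n_i}(V_i(\vu^+),R)\ge0$;
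\item[$(iii)$] $J(\vu^-)\ge E^1_{n_1}-1/R$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1.} We construct complete orbits of $K$ with the given numbers of nodes.

Choose nonnegative radial $\chi_{il}\in C_c^\infty(B_1)$, for $1\le i\le m$ and $0\le l\le n_i$, supported in pairwise disjoint annuli and with $|\chi_{il}|_2=1$. Define
\[
h_i(t,x)=\sqrt{t_i}\sum_lx_{il}\chi_{il},\qquad (t,x)\in\mathcal T\times\mathbb S .
\]
Then $Q(h)>0$, and $b:=\max J(h)$ does not depend on $R$. We use $\M$ and $K$ for this $b$.

Let $\mathcal Z_k$ be the $C^1$ closure of the set of radial functions in $C^1(\overline{B_R})$ that vanish on $\partial B_R$ and have $Z=k$. Let $\mathcal O$ be the set of sequences $(\vu^p)_{p\in\mathbb Z}$ in $\M$ such that, for all $p$ and $i$,
\[
\vu^{p+1}=K(\vu^p),\qquad u_i^p\in\mathcal Z_{n_i},\qquad |u_i^p|_2\le C_0|u_i^{p+1}|_2 .
\]
Here $C_0$ is given by Lemma \ref{props} for $X=\mathrm{span}\{\chi_{il}\}$. By Lemma \ref{props}$(ii)$, $\mathcal O$ is compact for termwise $C^1$ convergence.

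Fix an interior point $\theta$ of $\mathcal T$ and an integer $q\ge1$. Apply Lemma \ref{BU} to
\[
f_i=\Big(\int K_i^{2q}(h)\,r^l\,dx\Big)_{0\le l<n_i},\qquad g_i=|K_i^q(h)|_2^2 .
\]
At the resulting point all components of all iterates are nonzero. A nonzero function orthogonal to all polynomials in $r$ of degree less than $n_i$ changes sign at least $n_i$ times. Since $Z(h_i)\le n_i$, Lemma \ref{props}$(i)$ gives $Z(K_i^p(h))=n_i$ for $0\le p\le2q$. Letting $q\to\infty$ in $K^{q+p}(h)$ along a subsequence, we obtain an orbit in $\mathcal O$ with $|u_i^0|_2^2=\theta_i$ for all $i$.

For any orbit in $\mathcal O$, \eqref{drop} gives $\vw(\vu^p)-\vu^p\to0$ as $p\to\pm\infty$. So each limit point $\vu$ gives a relaxed solution $\sqrt{\gamma(\vu)}\,\vu$. Each nonzero component $u_i$ is an eigenfunction lying in $\mathcal Z_{n_i}$, so it has $n_i$ nodes.

{\bf Step 2.} Consider an orbit in $\mathcal O$ with $u_i^0\ne0$. Suppose that $|p_l|\to\infty$, $\vu^{p_l}\to\vu$ and $u_i=0$. Write $\nu_k=\nu_k(\gamma(\vu)V_i(\vu),R)$. We claim that, along a subsequence,
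\begin{equation}\label{rate}
\frac{|u_i^{p_l+1}|_2}{|u_i^{p_l}|_2}\to\frac A{A+\nu_{n_i}} .
\end{equation}
For each fixed $p\in\mathbb Z$, both $\vu^{p_l+p}$ and $\vw(\vu^{p_l+p})$ tend to $\vu$. So the corresponding multiplier $\la_i$ in \eqref{EL} is zero for large $l$. By Lemma \ref{props}$(ii)$ and the definition of $\mathcal O$, we may assume that $u_i^{p_l+p}/|u_i^{p_l}|_2\to\psi^p\in\mathcal Z_{n_i}$ in $C^1$. The limits satisfy
\[
\psi^{p+1}=A\big(-\Delta+A-\gamma(\vu)V_i(\vu)\big)^{-1}\psi^p,\qquad|\psi^0|_2=1,\qquad|\psi^{-p}|_2\le C_0^p\quad(p\ge0).
\]
The last bound forces $\psi^0$ to be a finite combination of eigenfunctions. As $p\to+\infty$ and $p\to-\infty$, the function $\psi^p/|\psi^p|_2$ converges in $C^1$ to the lowest and to the highest eigenfunction present, respectively. Both therefore have $n_i$ nodes. So $\psi^0$ is an eigenfunction for $\nu_{n_i}$, which proves \eqref{rate}.

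{\bf Step 3.} We choose $\theta$ and conclude.

As $\theta\to(1,0,\dots,0)$, a subsequence of the orbits of Step 1 converges to an orbit in $\mathcal O$ whose only nonzero component is the first. Its limit points as $p\to+\infty$ satisfy $J\ge E_{n_1}^1$, so $J\ge E_{n_1}^1$ along the whole orbit. Hence we can fix an interior $\theta$ whose orbit has $J(\vu^0)\ge E_{n_1}^1-1/R$. All limit points of this orbit as $p\to-\infty$ satisfy $(iii)$.

If all $|u_i^p|_2$ stay away from $0$ as $p\to-\infty$, any such limit point gives a nontrivial $\vu^-$. Otherwise there are $i$ and $p_l\to-\infty$ with $|u_i^{p_l}|_2\to0$ and $|u_i^{p_l}|_2\le|u_i^{p_l+1}|_2$. Then \eqref{rate} gives $\nu_{n_i}\le0$, which proves $(i)$.

As $p\to+\infty$, either there is a nontrivial limit point, or there are $i$ and $p_l\to+\infty$ with $|u_i^{p_l+1}|_2\to0$ and $|u_i^{p_l+1}|_2\le|u_i^{p_l}|_2$. In the second case \eqref{rate} gives $\nu_{n_i}\ge0$. This proves $(ii)$.
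\end{proof}

\begin{lemma}\label{low}
Let $h:\mathbb S\to H_\infty$ be continuous and equivariant, with $Q(h)>0$ and $h_i\ne0$ everywhere. Then there is a relaxed solution $\vu$ in $\R^3$ with $J(\vu)\le\max J(h)$ whose nonzero components satisfy $n_i\le Z(u_i)\le\sup Z(h_i)$.
\end{lemma}

\begin{proof}
Multiply $h$ by a standard nonnegative radial cutoff supported in $B_R$, and normalize in $L^2$. For large $R$ this gives an equivariant map $\tilde h:\mathbb S\to\M$ with nonzero components, where $b=\max J(h)+o(1)$ as $R\to\infty$.

Apply \eqref{genus} to the moments of $K^q(\tilde h)$, as in Step 1 above. For each $q$ we find $x$ such that $n_i\le Z(K_i^p(\tilde h(x)))\le\sup Z(h_i)$ for all $i$ and $p\le q$. By \eqref{drop}, one of the iterates $\vec v=K^p(\tilde h(x))$ with $2\le p\le q$ satisfies $\|\vw(\vec v)-\vec v\|^2\le C/q$. A $C^1$ limit of these as $q\to\infty$ gives a relaxed solution in $B_R$ with $J\le b$ and the stated bounds on the nodes. Now apply Lemma \ref{limit}.
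\end{proof}

For the remainder of this section $m=2$.

\begin{lemma}\label{sign}
In Lemma \ref{limit}, suppose that $u_2=0$ and $Z(u_1)=n$. If $\bb<\mu_1\tau_{n,k}$, then $\nu_k(V_2(\vu_l),R_l)>0$ for large $l$. If $\bb>\mu_1\tau_{n,k}$, then $\limsup_l\nu_k(V_2(\vu_l),R_l)<0$.
\end{lemma}

\begin{proof}
Consider the form $|\nabla\phi|_2^2-\int V_2(\vu)\phi^2$ on the radial functions in $D^{1,2}(\R^3)$, and use \eqref{semi}. In the first case the form is at least $c|\nabla\phi|_2^2$ on a subspace of codimension $k$. In the second case it is negative definite on a $(k+1)$-dimensional subspace of $C_c^\infty$. Since $V_2(\vu_l)\to V_2(\vu)$ in $L^{3/2}$, both properties hold uniformly for $V_2(\vu_l)$ when $l$ is large. The minimax principle gives the result.
\end{proof}

The next three lemmas concern $U=U_n$ for large $n$. Let $z_1<\dots<z_n$ be its zeros, and put $z_0=0$, $z_{n+1}=\infty$ and $D_j=(z_j,z_{j+1})$. Let $U^j$ be the restriction of $U$ to $\{|x|\in D_j\}$, and put
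\[
e_j=\|U^j\|_{H^1}^2=|U^j|_4^4,\qquad M_j=|U^j|_\infty .
\]
By \eqref{part}, $e_j=e(D_j)$. The Pohozaev identity gives $|U|_2^2=E_n/4$.

\begin{lemma}\label{geom}
The following hold with absolute constants.
\begin{itemize}
\item[$(i)$] $e_j\asymp n^2$ and $cj^3n^{-2}\le z_j\le Cn$ for $0\le j\le n$. For fixed $j$ and large $n$, also $z_j\le Cj^3n^{-2}$.
\item[$(ii)$] $M_jz_j\ge cj-1$ for $1\le j<n$.
\item[$(iii)$] If $0<\dd<1/4$ and $n\ge n(\dd)$, then $M_j^2\ge2+c\dd$ for $1\le j<(1-\dd)n$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $D$ be an interval with left endpoint $z$, and let $d=\min\{|D|,1\}$. We claim that
\begin{equation}\label{eD}
e(D)\asymp(z+d)^2d^{-3}.
\end{equation}
A bump of width $d$ gives the upper bound. The Poincar\'e inequality for $r\phi$ gives $|\phi|_2\le d\|\phi\|_{H^1}$. The lower bound then follows from the first inequality in \eqref{GN} if $z\le d$, and from the second if $z>d$.

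Let $d_j=\min\{|D_j|,1\}$ and $\zeta_j=z_j+d_j$. For $i\ne j$, remove $D_j$ and replace $D_i$ by the two halves of $(z_i,\zeta_i)$. Then \eqref{part} and \eqref{eD} give $e_j\le Ce_i$. So every $e_j$ is comparable to $\bar e=E_n/(n+1)$. Using unit intervals in \eqref{part} gives $\bar e\le Cn^2$.

By \eqref{eD}, $z_n\le C\bar e^{1/2}$ and
\begin{equation}\label{step}
\zeta_j^{1/3}-z_j^{1/3}\asymp d_j\zeta_j^{-2/3}\asymp\bar e^{-1/3}.
\end{equation}
Since $z_{j+1}\ge\zeta_j$, we get $z_j\ge cj^3/\bar e$. Taking $j=n$ gives $\bar e\ge cn^2$. If $z_j\le1$ and $n$ is large, then $d_j<1$ by \eqref{step}, so $z_{j+1}=\zeta_j$. The last assertion of $(i)$ follows by induction.

$(ii)$ The function $\mathcal H=\frac12U'^2-\frac12U^2+\frac14U^4$ satisfies $\mathcal H'=-2U'^2/r$ and tends to $0$. So $\mathcal H>0$, which gives $M_j^2>2$. Sturm comparison for $rU$ gives $M_j\ge\pi/|D_j|$. Thus $M_j\ge1/d_j$, and by \eqref{step}
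\[
M_jz_j\ge\zeta_j/d_j-1\ge c(\bar e\zeta_j)^{1/3}-1\ge cj-1 .
\]

$(iii)$ For $n/2\le i<n$ we have $z_i\asymp z_{i+1}\asymp n$. By \eqref{GN}, $e_i\le Cn^{-2}e_i^{3/2}|\nabla U^i|_2$, so $|\nabla U^i|_2\ge cn$. Hence $\mathcal H$ drops by at least $c/n$ across $D_i$. It follows that $\mathcal H\ge c\dd$ on $D_j$ for $j<(1-\dd)n$. Evaluating $\mathcal H$ where $|U|=M_j$ gives $(iii)$.
\end{proof}

Fix $\bb>0$. For $0<s\le\bb$, let $\psi_s$ be the radial solution of $-\Delta\psi=sU^2\psi$ with $\psi(0)=1$. Let $\mathcal N_s(I)$ be its number of zeros in an interval $I$, and put $f_n=\mathcal N_\bb((0,\infty))$. The function $y=r\psi_s$ solves $y''+sU^2y=0$. Lyapunov's inequality \cite[Ch.~XI, \S5]{H} states that consecutive zeros $\rho<\rho'$ satisfy
\[
s\int_\rho^{\rho'}(r-\rho)(\rho'-r)U^2\,dr\ge\rho'-\rho .
\]
Summing over consecutive zeros, we obtain
\begin{equation}\label{lyap}
\mathcal N_s(I)\le1+\min\Big\{s\int_IrU^2dr,\ \Big(s|I|\int_IU^2dr\Big)^{1/2}\Big\}.
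\end{equation}
In particular $f_n$ is finite. We next show that few zeros are lost when $\bb$ is lowered slightly. Constants may now depend on $\bb$, but not on $\dd$ or $n$.

\begin{lemma}\label{count}
Let $\dd>0$ be small and $\Lambda=\log(1/\dd)$. For $n\ge n(\dd)$, the function $\psi_{\bb-\dd}$ has a family of at least $f_n-C\sqrt\dd\,\Lambda n$ nodal intervals in $(0,z_n)$, each of length at most $\dd^{-1/2}$, such that each $D_j$ meets at most $C\Lambda$ of them.
\end{lemma}

\begin{proof}
{\bf Step 1.} We study a periodic model.

For $0\le\e\le\frac12-c\dd$, let $Y$ solve $Y''=\e Y-Y^3$ with $Y(0)=1$ and $Y'(0)=0$. Then
\[
Y'^2=(1-Y^2)\big(\tfrac12Y^2+\tfrac12-\e\big).
\]
Hence consecutive zeros of $Y$ are a distance $T\le C\Lambda$ apart, $Y^2$ is even and $T$-periodic, and $0\le Y(x)\le\operatorname{sech}(x/\sqrt2)$ on $[0,T/2]$.

Let $\phi_1,\phi_2$ be the normalized even and odd solutions of Hill's equation $\phi''+sY^2\phi=0$. Its discriminant is $\mathcal D(s)=2(\phi_1\phi_2'+\phi_1'\phi_2)(T/2)$. Since $\int_0^{T/2}(1+x)Y^2\le C$, Gronwall's inequality gives $|\phi_i|\le C(1+x)$ and $|\phi_i'|\le C$ on $[0,T/2]$, for complex $|s|\le\bb+1$. So $|\mathcal D|\le C\Lambda$ there, and Cauchy's estimate gives $|\mathcal D'|\le C\Lambda$ on $[0,\bb]$.

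By Floquet theory \cite{E}, there is a continuous nondecreasing function $\omega(s)$ with $2\cos\omega=\max\{-2,\min\{2,\mathcal D\}\}$ such that every nonzero real solution has $L\omega(s)/\pi+O(1)$ zeros in $L$ periods. The error is bounded by an absolute constant. Thus
\[
\int_{\omega(\bb-\dd)}^{\omega(\bb)}|\sin t|\,dt\le C\dd\Lambda,\qquad\text{and so}\qquad\omega(\bb)-\omega(\bb-\dd)\le C\sqrt{\dd\Lambda}.
\]

{\bf Step 2.} Put $L=\lceil\dd^{-1/2}\rceil$ and $j_1=\lfloor(1-\dd)n\rfloor$. We claim that there is $j_0=j_0(\dd)$ such that
\begin{gather}
M_j|D_j|\le C\Lambda\qquad\text{for }j_0\le j<j_1,\label{b1}\\
\mathcal N_\bb([z_j,z_{j+L}))-\mathcal N_{\bb-\dd}([z_j,z_{j+L}))\le C\Lambda\qquad\text{for }j_0\le j\le j_1-L.\label{b2}
\end{gather}
It suffices to check this along a subsequence of any sequence of such pairs $(n,j)$ with $j\to\infty$. Let $|U(r_j)|=M_j$ with $r_j\in D_j$. The function $y(x)=U(r_j+x/M_j)/U(r_j)$ solves
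\[
y''+\frac2{M_jr_j+x}\,y'=M_j^{-2}y-y^3,\qquad y(0)=1,\quad y'(0)=0 .
\]
By Lemma \ref{geom}$(ii)$--$(iii)$, a subsequence converges in $C^1_{loc}(\R)$ to a function $Y$ as in Step 1. So $M_j|D_j|\to T$, and the rescaled interval $[z_j,z_{j+L}]$ converges to an interval of $L$ periods. After rescaling and normalization, the functions $r\psi_s$ converge along a subsequence in $C^1_{loc}$ to nonzero solutions of Hill's equation. Their zeros are simple, so the counts change by at most $2$ in the limit. Step 1 now gives \eqref{b1} and \eqref{b2}.

By \eqref{b1} and Sturm comparison, $\mathcal N_s(\overline{D_j})\le C\Lambda$ for $s\le\bb$ and $j_0\le j<j_1$.

{\bf Step 3.} We count the remaining zeros.

By \eqref{lyap}, Hardy's inequality and Lemma \ref{geom}$(i)$,
\[
\mathcal N_\bb((0,z_{j_0}])\le1+Cz_{j_0}\sum_{j<j_0}e_j\le Cj_0^4 .
\]
Next, $\rho:=z_{j_1}\ge cn$ and $\int_\rho^\infty r^2U^2dr\le C\dd n^3$. By \eqref{lyap}, the interval $[2^l\rho,2^{l+1}\rho]$ contains at most $1+C2^{-l/2}\sqrt\dd\,n$ zeros of $\psi_\bb$, and $[n^3,\infty)$ contains at most $C$. Hence $\mathcal N_\bb([\rho,\infty))\le C\sqrt\dd\,n+C\log n$.

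Divide $[z_{j_0},z_{j_1})$ into at most $\sqrt\dd\,n$ blocks as in \eqref{b2} and fewer than $L$ further intervals $D_j$. For large $n$ we obtain
\[
\mathcal N_{\bb-\dd}([z_{j_0},z_{j_1}))\ge f_n-C\sqrt\dd\,\Lambda n .
\]
Take the intervals between these zeros. Since $z_n\le Cn$, at most $C\sqrt\dd\,n$ of them are longer than $\dd^{-1/2}$, and we discard those.
\end{proof}

\begin{lemma}\label{family}
Let $\mu_1=a_1=1$ and $\bb>0$. For all large $n$ there is a continuous equivariant map $h:S^n\times S^{f_n+1}\to H_\infty$ with $h_1,h_2\ne0$, $Z(h_1)\le n$ and $\max J(h)<E_n$.
\end{lemma}

\begin{proof}
Write $E=E_n\asymp n^3$. We first fix a small $\dd$ and then take $n$ large. Put $\kappa=\lceil\dd^{3/7}n\rceil$. Constants may also depend on $\mu_2$ and $a_2$.

{\bf Step 1.} We construct outer and inner functions with disjoint supports.

Let $\rho=c_0n^3/\kappa^2$. Divide $[\rho,2\rho]$ into $3\kappa$ equal intervals, and place a rescaled copy $\chi_l$ of a fixed bump in each. Normalize them by $|\nabla\chi_l|_2^2=G:=C_2\kappa^3/\rho$. Then
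\[
|\chi_l|_4^4\asymp G^2\rho/\kappa^3=C_2G,\qquad\sum_l|\chi_l|_2^2\asymp G\rho^2/\kappa=C_2c_0n^3 .
\]
Choose $C_2$ large and then $c_0$ small, independently of $\dd$ and $n$, so that
\[
\mu_2|\chi_l|_4^4\ge16G,\qquad\sum_l|\chi_l|_2^2\le a_2E/1280 .
\]
We have $G\le C\dd^{15/7}n^2$. For small $\dd$, also $\rho>z_n$ and $3\kappa G\le E$.

For small $\dd$, Lemma \ref{count} provides $d\ge f_n-\kappa$ intervals $I_1,\dots,I_d$. Let $\varphi_l$ be a multiple of the restriction of $\psi_{\bb-\dd}$ to $I_l$, normalized so that $\int U^2\varphi_l^2=16G/\dd$. Then $|\nabla\varphi_l|_2^2=(\bb-\dd)\int U^2\varphi_l^2$. Since $\sum|I_l|^2\le C\dd^{-1/2}n$, the Poincar\'e inequality gives
\[
\sum_l|\varphi_l|_2^2\le C\dd^{-3/2}nG\le C\dd^{9/14}n^3\le a_2E/1280 .
\]

{\bf Step 2.} We show that $J(u,v)<E$ whenever
\[
u=\sum_{j=0}^n\xi_jU^j,\qquad v=v_0+v_1,\qquad v_0=\sum_{l=1}^d\eta_l\varphi_l,\qquad v_1=\sum_{l=1}^{3\kappa}\eta_{d+l}\chi_l,
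\]
where $\sum\xi_j^2e_j=E$, all $|\eta_l|\le1$, and $|\eta_l|=1$ for at least $\kappa$ indices $l$.

Define $\Theta,\sigma\ge0$ and $P_j,P$ by
\[
\Theta^2=\sum_j(\xi_j^2-1)^2e_j,\qquad P_j=\int(U^j)^2v_0^2,\qquad P=\sum_jP_j,\qquad\sigma^2=\sum_j\frac{P_j^2}{e_j}.
\]
Then $\|u\|_{H^1}^2=E$, $|u|_4^4=E+\Theta^2$ and $P^2\le E\sigma^2$. By Lemma \ref{count}, $P_j\le C\Lambda G/\dd$. Hence $\sigma^2\le C\Lambda\dd^{8/7}P$, and for small $\dd$
\begin{equation}\label{sig}
5\bb^2\sigma^2\le\dd P .
\end{equation}

Let $X=(|v|_2^2/a_2-|u|_2^2)^+$. By Step 1, $X\le|v|_2^2/a_2\le E/640$. Also
\[
|u|_2^2\ge|U|_2^2-\sum_j|\xi_j^2-1|e_j\ge E/4-\sqrt E\,\Theta .
\]
So $X>0$ implies $\Theta^2\ge E/64$. In every case $5X\le\Theta^2/2$.

Now $\|(u,v)\|^2=E+(\bb-\dd)P+|\nabla v_1|_2^2+X$, where $|\nabla v_1|_2^2\le3\kappa G\le E$ and $X\le E$. Squaring gives
\[
\frac{\|(u,v)\|^4}E\le E+2(\bb-\dd)P+3\bb^2\sigma^2+15\kappa G+\frac{\Theta^2}2 .
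\]
On the other hand, $\int u^2v^2\ge\sum\xi_j^2P_j\ge P-\Theta\sigma$. Since $2\bb\Theta\sigma\le\Theta^2/2+2\bb^2\sigma^2$,
\[
Q(u,v)\ge E+\frac{\Theta^2}2+2\bb P-2\bb^2\sigma^2+16G\sum_{l>d}\eta_l^4 .
\]
We subtract, and use \eqref{sig} and $\dd P=16G\sum_{l\le d}\eta_l^2$. This gives
\[
Q(u,v)-\frac{\|(u,v)\|^4}E\ge16G\Big(\sum_{l\le d}\eta_l^2+\sum_{l>d}\eta_l^4\Big)-15\kappa G\ge\kappa G>0,
\]
that is, $J(u,v)<E$.

{\bf Step 3.} We define $h$.

For $x\in S^n$ put $\xi_j=x_j\sqrt{E/e_j}$ and $h_1=u$. Then $Z(h_1)\le n$.

The kernel of a $\kappa\times(d+3\kappa)$ Vandermonde matrix has dimension $d+2\kappa\ge f_n+2$, and each nonzero vector in it has more than $\kappa$ nonzero entries. Identify $S^{f_n+1}$ with the unit sphere of a subspace of this kernel. By compactness there is $\e>0$ such that every $y\in S^{f_n+1}$ has at least $\kappa$ entries of modulus at least $\e$. Put $\eta_l=\max\{-1,\min\{1,y_l/\e\}\}$ and $h_2=v$. The map $h$ is continuous and equivariant, and Step 2 applies to each of its values.
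\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
For $\bb\le0$ the theorem is a special case of Theorem \ref{th2}, which is proved independently in Section 3. So let $\bb>0$. Multiplying $\vu$ by a constant and dilating, we may assume $\mu_1=a_1=1$. Let $n$ be as in Lemma \ref{family}, and put $k=f_n+1\ge1$. Then
\begin{equation}\label{unb}
\bb<\tau_{n,k}.
\end{equation}
Otherwise $\bb>\tau_{n,f_n}$, so $\nu_{f_n}(\bb U_n^2,R)<0$ for large $R$, and $\psi_\bb$ would have at least $f_n+1$ zeros by Sturm's theorem.

We shall obtain from Lemma \ref{limit} a nontrivial relaxed solution in $\R^3$ with $Z(u_1)=n$ and $Z(u_2)\ge k$. This proves the theorem.

{\bf Case 1.} $E_k^2\ge E_n$.

Lemmas \ref{family} and \ref{low} give a relaxed solution $\vu$ with $J(\vu)<E_n$. It satisfies $Z(u_1)=n$ if $u_1\ne0$, and $Z(u_2)\ge k$ if $u_2\ne0$. By \eqref{semi}, $u_2=0$ would give $J(\vu)=E_n$, and $u_1=0$ would give $J(\vu)\ge E_k^2\ge E_n$. So $\vu$ is nontrivial.

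{\bf Case 2.} $E_k^2<E_n$.

Apply Lemma \ref{alt} with $(n_1,n_2)=(n,k)$ and radii $R_l\to\infty$. Let $\vu$ be a limit of the solutions $\vu_l^-$, as in Lemma \ref{limit}. Then $J(\vu)\ge E_n$. If $u_1=0$, then $J(\vu)=E_k^2<E_n$, which is impossible.

Suppose $u_2=0$. Then $Z(u_1)=n$, and $u_{l,1}^-\ne0$ for large $l$. If $u_{l,2}^-\ne0$, it is an eigenfunction with $k$ nodes, so $\nu_k(V_2(\vu_l^-),R_l)=-\la_{l,2}\le0$. If $u_{l,2}^-=0$, the same eigenvalue is nonpositive by Lemma \ref{alt}$(i)$. Both contradict \eqref{unb} and Lemma \ref{sign}. So $\vu$ is nontrivial and of type $(n,k)$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Let $\bb_{ij}\le0$ for $i\ne j$, and let $\vu=\vu^-$ be the solution in $B_R$ given by Lemma \ref{alt}. If $u_i=0$, then $V_i(\vu)\le0$, so $\nu_{n_i}(V_i(\vu),R)>0$. By Lemma \ref{alt}$(i)$, $\vu$ is therefore nontrivial.

We have $|u_i|_2^2\le a_ib$. Testing the $i$-th equation and using \eqref{GN}, we get
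\[
0<|\nabla u_i|_2^2\le\mu_i|u_i|_4^4\le C|\nabla u_i|_2^3 ,
\]
with $C$ independent of $R$. Hence $|\nabla u_i|_2\ge c$, and then $|u_i|_4\ge c$. As $R\to\infty$, the limit given by Lemma \ref{limit} is nontrivial, and its $i$-th component has $n_i$ nodes. After scaling it solves \eqref{sys}. \hfill$\square$

\section{Proof of Theorem \ref{th3}}

Take the solutions $\vu_l^\pm$ of Lemma \ref{alt} for the type $(n_1,n_2)$ and radii $R_l\to\infty$. By Lemma \ref{limit}, it suffices to show that one of the two sequences has a nontrivial limit.

First let $\bb<\min\{\mu_1\tau_{n_1,n_2},\mu_2\tau_{n_2,n_1}\}$, and let $\vu$ be a limit of $\vu_l^-$. If $u_2=0$, then $Z(u_1)=n_1$. As in Case 2 of Section 2, we have $\nu_{n_2}(V_2(\vu_l^-),R_l)\le0$ for large $l$. This contradicts Lemma \ref{sign}. Exchanging the indices excludes $u_1=0$.

Now let $\bb>\max\{\mu_1\tau_{n_1,n_2},\mu_2\tau_{n_2,n_1}\}$, and let $\vu$ be a limit of $\vu_l^+$. If $u_2=0$, then $Z(u_1)=n_1$ and $\la_{l,2}\to0$ by Lemma \ref{limit}. For large $l$, the eigenvalue $\nu_{n_2}(V_2(\vu_l^+),R_l)$ equals $-\la_{l,2}$ when $u_{l,2}^+\ne0$, and it is nonnegative otherwise by Lemma \ref{alt}$(ii)$. So its lower limit is at least $0$, which contradicts Lemma \ref{sign}. The case $u_1=0$ is symmetric. \hfill$\square$

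\end{document}
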